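\documentclass[12pt,letterpaper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\result}[1]{\boxed{\parbox{0.8\textwidth}{#1}}}

\begin{document}

\title{Optimal decentralized triggering for consensus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of $N$ agents watches its own noisy state, and any one of them can call an event that resets the whole network to consensus. Events are rationed. When should an agent call one? Should identical agents behave identically? Can local decisions beat a periodic clock, and by how much? It is known that a common constant threshold, the Delta rule, loses to the clock in all large networks. We answer these questions for Brownian agents on an arbitrary connected graph, over all decentralized causal policies. An optimal policy exists. Under it, each agent waits for its displacement to reach a time-varying envelope, and agents of equal degree share an envelope. This policy strictly beats the clock on every graph, and we determine its gain up to absolute constants from the degrees alone. On a regular graph the design is a convex problem in the law of the inter-event time. The optimal common envelope is then unique, and it is characterized by a stopping problem for one agent. Its relative gain over the clock is $(4+o(1))(\ln N/N)^2$.
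\end{abstract}

\maketitle

\section{Introduction}

Agents that are meant to agree will drift apart under noise, and bringing them together costs communication. The resets can follow a timetable, or they can be triggered by the states of the agents. For one noisy integrator, triggering at a constant threshold gives a third of the distortion of periodic resets at the same average rate~\cite{AB}.

In a network, the distortion belongs to the whole group while each agent sees only its own part of it. Meister, Aurzada, Lifshits and Allg\"ower~\cite{MALA1,MALA2} found that this reverses the comparison: with enough agents, the constant threshold is \emph{worse} than the timetable. Their theorem concerns one rule. It leaves open whether any decentralized rule beats the timetable in large networks, which rule is best, and how much can be gained. We settle these three questions.

\subsection{Idealized network and local decisions}

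We use the model of~\cite{MALA2}. There are $N\ge2$ agents on a connected undirected graph, and they start in consensus. Between events, the state of agent $i$ obeys $dx^i_t=dB^i_t$, where $B=(B^1,\dots,B^N)$ is a standard Brownian motion. Any agent can call an event. The call reaches everyone without delay or loss, and all states jump to a common value. No control is applied between events.

Disagreement is measured by $x^\top Lx$, where $L$ is the graph Laplacian divided by its trace. The diagonal entries $w_i=L_{ii}$ are the normalized degrees. We order the agents so that
\[
w_1\ge\dots\ge w_N>0,\qquad \sum_i w_i=1 .
\]
Between events an agent knows its own path, the time since the last event, and the fact that nobody has called yet.

\subsection{Relationship to earlier works}

\textbf{Triggering by a single decision maker:}
\AA str\"om and Bernhardsson~\cite{AB} compared Delta and periodic triggering for a scalar plant. Henningsson~\cite{Hen} found the optimal trigger for a multidimensional integrator whose whole state is observed. For one sensor, the optimality of symmetric thresholds was proved by majorization in~\cite{HMY,LM,NBTV}.

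Our starting point is the work of Rabi, Moustakides and Baras~\cite{RMB}. They showed that under a hard budget on a finite horizon, Delta sampling can lose to periodic sampling. Their remedy was to let the threshold become an envelope that varies with time. They used Brownian scaling to reduce the design to single stopping problems, which they solved with a quartic martingale and a completed square. We carry this plan over to networks. Here Delta triggering fails for a different reason, and the single stopping problem has $N$ decision makers who cannot see one another.

\textbf{Triggering for consensus:}
The survey~\cite{NGC} points out the lack of results that quantify the benefit of event-triggered consensus over periodic control. A trigger that does at least as well as periodic control at the same rate is called consistent~\cite{AK}. The works closest to ours are~\cite{MALA1,MALA2}. They prove that a common constant threshold is inconsistent for large $N$, and they single out the design of good decentralized triggers as a challenge. The choice of thresholds for unequal degrees is also left aside there~\cite[Remark~9]{MALA2}. Level triggering is studied further in~\cite{MAA}. We know of no earlier optimality result, or sharp performance limit, over all decentralized rules in this model.

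\textbf{Stopping times with a prescribed law:}
Anulova~\cite{Anu} showed that every law on $(0,\infty)$ is the law of the time at which reflected Brownian motion reaches some boundary. The boundary is unique~\cite{KK,KS}. Such boundaries are linked to obstacle problems~\cite{CCCS}, to optimal stopping~\cite{EJ}, and to stopping under a distribution constraint~\cite{BEES}. Our Lemma~\ref{lem:max} is a version of the comparison arguments in these papers. Passing the Pr\'ekopa--Leindler inequality through a killed heat flow, as we do in Lemma~\ref{lem:pool}, is an idea of Brascamp and Lieb~\cite{BL}.

\subsection{Contributions and outline}

In Section~\ref{sec:setup} we reduce the design to one cycle between events. This defines a number $\rho$, the least distortion of a decentralized policy divided by that of periodic triggering at the same rate.

In Section~\ref{sec:general} we treat an arbitrary graph. We prove that envelopes are optimal, both under a rate limit and under a hard budget. We then show that $\rho<1$ always, and that $1-\rho$ lies between two absolute multiples of $\max_k w_k^2\ln^2(1+k)$. When this quantity is small, we also identify the leading term of $1-\rho$.

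In Section~\ref{sec:regular} we treat regular graphs. We prove that the optimal common envelope is unique, give a necessary and sufficient condition for it, and show that $1-\rho\sim4(\ln N/N)^2$. Section~\ref{sec:summary} concludes. The supporting lemmas are proved in the appendices.

\section{Local stopping rules and optimal triggering}\label{sec:setup}

A \emph{local rule} for agent $i$ is a stopping time $\tau_i\in[0,\infty]$ for the usual filtration generated by $B^i$ and a private random variable known at time zero. The private variables are independent of each other and of $B$. A \emph{team} consists of one local rule for each agent. For a team we write
\begin{gather*}
\tau=\min_i\tau_i,\qquad F_i(t)=\Prb[\tau_i>t],\qquad S(t)=\Prb[\tau>t]=\prod_iF_i(t),\\
C=\E\int_0^\tau B_t^\top LB_t\,dt .
\end{gather*}

A \emph{policy} selects a team at time zero and at each event. It runs that team on the subsequent increments of $B$, with fresh private variables, to produce the next event. The selection may depend measurably on shared random variables and on the entire past of the network. This allows more than the agents could implement, which only strengthens our lower bounds. The optimal policy will simply repeat one team.

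Since $L$ annihilates constant vectors, the value to which the agents are reset does not matter. With $n_T$ the number of events in $[0,T]$, the distortion and the rate of a policy are
\[
J=\limsup_{T\to\infty}\frac1T\,\E\int_0^Tx_t^\top Lx_t\,dt,\qquad
R=\limsup_{T\to\infty}\frac{\E n_T}{T}.
\]

\subsection{Reduction to a single cycle}

Define
\[
\rho=\inf\Bigl\{\frac{2C}{(\E\tau)^2}\ :\ \text{teams with }0<\E\tau<\infty\Bigr\}.
\]
For $a>0$, every team with $\E\tau<\infty$ satisfies $C\ge\rho\,(a\,\E\tau-a^2/2)$. A team cut off at a deterministic deadline is again a team. So we can apply this inequality to each cycle that begins before $T$, conditionally on the past and with the cycle cut off at $T$. If $\E n_T<\infty$, summing gives
\begin{equation}\label{eq:cycles}
\E\int_0^Tx_t^\top Lx_t\,dt\ \ge\ \rho\Bigl(aT-\frac{a^2}{2}\,(1+\E n_T)\Bigr).
\end{equation}
For $0<R<\infty$, the choice $a=1/R$ yields $J\ge\rho/(2R)$.

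Conversely, by the renewal--reward theorem, repeating one team gives $J=C/\E\tau$ and $R=1/\E\tau$. Brownian scaling turns a team with values $(C,\E\tau)$ into one with values $(s^2C,s\,\E\tau)$, for any $s>0$. Hence
\begin{equation}\label{eq:value}
\boxed{\ \inf\{J:\text{policies of rate }R\}=\frac{\rho}{2R}.\ }
\end{equation}

\subsection{Envelopes with a prescribed law}

Let $W$ be a scalar standard Brownian motion. An \emph{envelope} is a lower semicontinuous function $b:(0,\infty)\to[0,\infty]$. Its rule is
\[
\tau_b=\inf\{t>0:|W_t|\ge b(t)\}.
\]
A \emph{survival function} is a non-increasing, right-continuous function $F:[0,\infty)\to[0,1]$. We use the following known theorem~\cite{Anu,KK,KS}.

\begin{quote}
\emph{If $F(0)=1$ and $F(\infty)=0$, there is an envelope $b$ with $\Prb[\tau_b>t]=F(t)$ for all $t$. It is unique on the interval $(0,\sup\{t:F(t)>0\})$.}
\end{quote}

The condition $F(\infty)=0$ can be dropped. Indeed, by uniqueness, the envelopes for the truncations $F\mathbf 1_{[0,n)}$ can be patched together. If $F(0)<1$, we stop at time zero with probability $1-F(0)$, and otherwise use the envelope for $F/F(0)$. In all cases we call the resulting rule $\tau_F$. For $t,x>0$, put
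\begin{align*}
G_F(t,x)&=\Prb\bigl[\,|W_t|\le x,\ \tau_F>t\,\bigr],\\
v_F(t)&=\E\bigl[W_t^2\bigm|\tau_F>t\bigr]=\int_0^\infty2x\Bigl(1-\frac{G_F(t,x)}{F(t)}\Bigr)dx,
\end{align*}
with $v_F(t)=0$ if $F(t)=0$. Note that $G_{cF}=cG_F$ for $0\le c\le1$.

Lemma~\ref{lem:max} in Appendix~A shows that among all rules with a given law, the envelope keeps the surviving paths most concentrated. It does so at all times simultaneously. In particular, for any local rule $\sigma$ with survival function $F$, and any $t>0$ with $F(t)>0$,
\begin{gather}
\Var(W_t\mid\sigma>t)\ge v_F(t),\label{eq:var}\\
G_F(t,x)\ge F(t)\,\Prb[|W_t|\le x],\qquad\text{and so}\quad v_F(t)\le t.\label{eq:peak}
\end{gather}

Now take any team. Given $\tau>t$, the coordinates of $B_t$ are independent, and $B^i_t$ has its law given $\tau_i>t$. If $\mu_t$ is the vector of conditional means, then
\begin{equation}\label{eq:split}
\E\bigl[B_t^\top LB_t\bigm|\tau>t\bigr]=\mu_t^\top L\mu_t+\sum_iw_i\Var(B_t^i\mid\tau_i>t).
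\end{equation}
Call a rule \emph{even} if it is unchanged when the path changes sign. If all the rules are even, then $\mu_t=0$ and $C=\E\int_0^\tau\sum_iw_i(B_t^i)^2dt$. Since $L$ is positive semidefinite, \eqref{eq:var} and \eqref{eq:split} give
\begin{equation}\label{eq:calC}
C\ \ge\ \cC(F_1,\dots,F_N):=\int_0^\infty S(t)\sum_iw_i\,v_{F_i}(t)\,dt .
\end{equation}
Equality holds for the team $(\tau_{F_1},\dots,\tau_{F_N})$, whose event time has the same law as that of the original team. So nothing is lost by working with such teams.

\subsection{A stopping problem for the team}

Let $\sigma$ be a bounded stopping time of the whole network, and let $W=B^i$. The martingales $W_t^4-6\int_0^tW_s^2ds$ and $W_t^4-6tW_t^2+3t^2$ give
\[
3\,\E\sigma^2=\E\bigl[6\sigma W_\sigma^2-W_\sigma^4\bigr]
\le\tfrac32\,\E\sigma^2+5\,\E W_\sigma^4
=\tfrac32\,\E\sigma^2+30\,\E\int_0^\sigma W_s^2\,ds .
\]
Apply this to $\sigma=\tau\wedge n$ for the team $(\tau_{F_i})$, average with the weights $w_i$, and let $n\to\infty$. We obtain, for every team,
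\begin{equation}\label{eq:second}
\E\tau^2\le20\,\cC\le20\,C .
\end{equation}
In particular $\rho\ge1/10$.

For teams with $\E\tau<\infty$, put
\[
\Lambda=C-\E\tau .
\]
A team with $2C/(\E\tau)^2=r$, scaled to have mean $m$, has $\Lambda=rm^2/2-m$. Therefore
\begin{equation}\label{eq:lagr}
\inf\Lambda=-\frac1{2\rho},
\end{equation}
and a team minimizes $\Lambda$ exactly when it attains $\rho$ and has $\E\tau=1/\rho$.

\section{Triggering on a general graph}\label{sec:general}

\subsection{Deterministic and Delta triggering}

If $\tau$ is independent of the noise, then $2C=\E\tau^2\ge(\E\tau)^2$. So the best such scheme is periodic, its distortion is $1/(2R)$, and by \eqref{eq:value} the best relative gain over it is $1-\rho$.

Delta triggering gives every agent the same constant envelope. By~\cite{MALA1,MALA2}, it has $2C/(\E\tau)^2>1$ for all sufficiently large $N$.

\subsection{Optimal triggering}\label{sec:exist}

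\subsubsection{A limit on the average rate}

Take a minimizing sequence for $\Lambda$ consisting of teams $(\tau_{F_i^n})$ with $\Lambda\le0$. By \eqref{eq:second}, each has $\E\tau^2\le20\,\E\tau$, and hence $\E\tau^2\le400$. Thus $S^n(t)\le\min(1,400/t^2)$.

By Helly's theorem, along a subsequence each $F_i^n$ converges to a survival function $F_i$ at its continuity points in $(0,\infty)$. Dominated convergence gives $\int S^n\to\int S$. Lemma~\ref{lem:lsc} says that $\cC$ is lower semicontinuous. So the team $(\tau_{F_i})$ minimizes $\Lambda$.

Next, within each class of agents of equal degree, replace the $F_i$ by their geometric mean. This leaves $S$ unchanged. By Lemma~\ref{lem:pool}, it does not increase $\cC$.

Finally, every minimizer has $F_i(0)=1$ for all $i$. Otherwise, dividing $F_i$ by $F_i(0)$ would multiply the negative number $\Lambda$ by $1/F_i(0)>1$. We have proved:
\begin{equation}\label{res:exist}
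\result{On every graph, $\Lambda$ is minimized by a team of envelope rules, without randomization, in which agents of equal degree use the same envelope. The number $\rho$ depends only on $w_1,\dots,w_N$.}
\end{equation}
If $b_i$ are these envelopes and $s=\rho/R$, then repeating the envelopes $\sqrt s\,b_i(t/s)$ attains the infimum in \eqref{eq:value}.

\subsubsection{A hard budget}

Suppose instead that at most $k$ events are allowed in $[0,T]$. With no events, the aggregate distortion is $T^2/2$. As in~\cite{RMB}, we condition on the first event and use scaling on the remaining interval. By induction, the least aggregate distortion is $\theta_kT^2/2$, where $\theta_0=1$ and
\[
\theta_k=\inf_{\tau\le1}\bigl\{2C+\theta_{k-1}\E(1-\tau)^2\bigr\}.
\]
Inequality \eqref{eq:cycles} with $a=T/(k+1)$ gives $\theta_k\ge\rho/(k+1)$. Equally spaced events give $\theta_k\le1/(k+1)$. Using \eqref{eq:calC}, with the $F_i$ vanishing on $[1,\infty)$, we get
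\begin{equation}\label{eq:budget}
\boxed{\ \theta_k=\theta_{k-1}+2\min_{F_1,\dots,F_N}\Bigl\{\cC-\theta_{k-1}\int_0^1(1-t)\,S(t)\,dt\Bigr\}.\ }
\end{equation}
The expression in braces is negative for a small deterministic $\tau$, and it is homogeneous of degree one in each $F_i$. So the argument for \eqref{res:exist} applies unchanged. The minimum is attained by envelopes, shared among agents of equal degree.

\subsection{Bounds on the minimum distortion}

Both of our bounds on $\rho$ involve one explicit random variable. For a standard normal $Z$ and $z>0$, let
\[
p(z)=\Prb[|Z|\le z],\qquad\psi(z)=\E\bigl[Z^2\bigm||Z|\le z\bigr],\qquad\chi(z)=z^2-\psi(z).
\]
Differentiation gives
\begin{equation}\label{eq:psi}
\psi'=\chi\,p'/p .
\end{equation}
Since $p\ge zp'$ and $0\le\chi\le z^2$, we have $0\le\psi'\le z$. Thus $\chi$ is strictly increasing, and $z^2/2\le\chi\le z^2$.

Let $Z_1,\dots,Z_N$ be independent standard normal variables. Give agent $i$ the \emph{score} $w_i\chi(|Z_i|)$, and let $M$ be the largest score. Define
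\[
z_i(r)=\chi^{-1}(r/w_i),\qquad y(r)=r+\sum_iw_i\,\psi(z_i(r)),\qquad Y=y(M).
\]
The function $y$ is strictly increasing.

Suppose that $M=r$ and that agent $j$ has the largest score. Then $|Z_j|=z_j(r)$, and each other $Z_i$ is conditioned on $|Z_i|\le z_i(r)$. The conditional mean of $\sum_iw_iZ_i^2$ is therefore
\[
\sum_iw_i\,\psi(z_i(r))+w_j\,\chi(z_j(r))=y(r),
\]
whichever agent $j$ is. Hence
\begin{equation}\label{eq:Y}
Y=\E\Bigl[\sum_iw_iZ_i^2\Bigm|M\Bigr],\qquad\E Y=1 .
\end{equation}

\subsubsection{A bound for every team}

Fix a team and a time $t>0$ with $0<S(t)<1$. Define $\zeta_i\in(0,\infty]$ by $p(\zeta_i)=F_i(t)$. Since $G_{F_i}(t,x)\le\min\{F_i(t),p(x/\sqrt t)\}$, we have $v_{F_i}(t)\ge t\,\psi(\zeta_i)$.

Choose $r$ so that $\Prb[M\le r]=\prod_ip(z_i(r))$ equals $S(t)$. By \eqref{eq:psi}, $\psi$ is a convex function of $\ln p$, with slope $\chi$. Its tangent at $z_i(r)$ gives
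\[
w_i\psi(\zeta_i)\ge w_i\psi(z_i(r))+r\bigl(\ln F_i(t)-\ln p(z_i(r))\bigr).
\]
The logarithms cancel when we sum over $i$. With \eqref{eq:Y}, this yields
\[
S(t)\Bigl(\sum_iw_iv_{F_i}(t)-1\Bigr)\ \ge\ \E\bigl[(tY-1)\mathbf 1_{\{M\le r\}}\bigr]\ \ge\ -\E(1-tY)^+ .
\]
The outer inequality also holds when $S(t)$ is $0$ or $1$, since the left side is then $0$ or $t-1$. Integrating over $t$ gives $\Lambda\ge-\frac12\E[1/Y]$. By \eqref{eq:lagr}, $\rho\ge1/\E[1/Y]$.

\subsubsection{An explicit team}

Fix $\gamma\ge1$. Each agent looks at its displacement once, at time one. It computes its score from $Z_i=B^i_1$ and sets a timer:
\begin{equation}\label{eq:timer}
\tau_i=1+\bigl(\gamma-y\bigl(w_i\chi(|B_1^i|)\bigr)\bigr)^+ .
\end{equation}
The first timer expires at $\tau=1+\sigma$, where $\sigma=(\gamma-Y)^+$. The rules are even, and $\sigma$ is determined at time one. Using \eqref{eq:Y} and completing the square, we get
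\[
2C=1+2\,\E[\sigma Y]+\E\sigma^2=\E(\sigma+Y)^2-\Var Y,\qquad\E\tau=\E[\sigma+Y].
\]
Since $\sigma+Y=\gamma\vee Y$, our two bounds read
\begin{equation}\label{eq:bounds}
\boxed{\ \frac1{\E[1/Y]}\ \le\ \rho\ \le\ 1-\frac{\Var Y-\Var(\gamma\vee Y)}{\bigl(\E[\gamma\vee Y]\bigr)^2}.\ }
\end{equation}

\subsection{Comparisons}

Take $\gamma=1$. Since $\Prb[Y<1]>0$,
\[
\Var(1\vee Y)\le\E\bigl[((Y-1)^+)^2\bigr]<\Var Y .
\]
So the team \eqref{eq:timer} strictly beats periodic triggering on every graph.

To measure the gain, put
\[
\kappa=\max_{1\le k\le N}w_k\ln(1+k).
\]
Since $w_k\le1/k$, we have $\kappa\le\ln2$. Here and in Appendix~C, the constants in $O(\cdot)$ are absolute. Lemma~\ref{lem:Y} shows that $\Var Y$ lies between two positive absolute multiples of $\kappa^2$. For $\gamma=1+s\kappa$ with $s\ge0$, it also gives
\[
\Var(\gamma\vee Y)=O(2^{-s/2}\kappa^2),\qquad1\le\E[\gamma\vee Y]\le1+s\kappa+O(\kappa).
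\]
We put these in the right side of \eqref{eq:bounds}. With $s$ a large absolute constant, $1-\rho$ is at least a positive absolute multiple of $\kappa^2$. With $s=2\log_2(1/\kappa)$, we get
\[
1-\rho\ge\Var Y-O\bigl(\kappa^3\ln(e/\kappa)\bigr).
\]

For the other direction, first let $w_1\le1/5$. The left side of \eqref{eq:bounds} gives
\[
1-\rho\le\E[1/Y]-1=\Var Y-\E\bigl[(Y-1)^3/Y\bigr]\le\Var Y+O(\kappa^3).
\]
The last step uses the Cauchy--Schwarz inequality and parts (i) and (iv) of Lemma~\ref{lem:Y}. If $w_1>1/5$, then $\kappa>(\ln2)/5$, and $1-\rho=O(\kappa^3)$ holds trivially.

Thus there are absolute constants $c_1,c_2>0$ such that, on every graph,
\begin{equation}\label{eq:gain}
\boxed{\ c_1\kappa^2\le1-\rho\le c_2\kappa^2,\qquad1-\rho=\Var Y+O\bigl(\kappa^3\ln(e/\kappa)\bigr).\ }
\end{equation}
The explicit team \eqref{eq:timer} achieves all but a vanishing fraction of the best gain as $\kappa\to0$. At the other extreme, a star has $w_1=1/2$, so its gain stays bounded away from zero however many agents there are.

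\section{Triggering on a regular graph}\label{sec:regular}

Now let $w_i=1/N$ for all $i$. By \eqref{eq:calC} and Lemma~\ref{lem:pool}, among teams with a given $S$, the least cost is obtained by giving everyone the rule $\tau_F$ with $F=S^{1/N}$. That cost is
\begin{equation}\label{eq:CN}
\cC_N(S)=\int_0^\infty S\,v_F\,dt=\int_0^\infty\!\!\int_0^\infty2x\bigl(S(t)-F(t)^{N-1}G_F(t,x)\bigr)\,dx\,dt .
\end{equation}
Lemma~\ref{lem:convex} shows that $\cC_N$ is convex. So the design is the convex problem of minimizing $\Lambda(S)=\cC_N(S)-\int S$ over integrable survival functions.

\subsection{The optimal envelope}

Let $S_0$ and $S_1$ belong to two minimizing teams. Both minimize $\Lambda(S)$, both start at one, and both have integral $1/\rho$. By convexity their average is a minimizer too. The equality case of Lemma~\ref{lem:convex} then gives $S_0=S_1$. We call this function $S^*$.

We claim that $S^*$ never vanishes. Suppose that $T=\sup\{t:S^*(t)>0\}$ is finite, and take $0<s<T$. Times after $s$ contribute at least $-(T-s)S^*(s)$ to $\Lambda$. Change the common envelope rule after $s$, so that each agent calls as soon as $|B_t^i|\ge1/2$, and at time $s+1$ at the latest. The new rules are even. By \eqref{eq:peak}, times after $s$ now contribute at most
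\[
-\frac34\,S^*(s)\Bigl(\Prb\bigl[|W_T|\le\tfrac14\bigr]\;\Prb\bigl[\sup_{u\le1}|W_u|<\tfrac14\bigr]\Bigr)^N .
\]
For $s$ near $T$ this is a strict improvement, which is a contradiction. Together with the uniqueness theorem quoted in Section~\ref{sec:setup}, this gives:
\begin{equation}\label{res:unique}
\result{All teams that minimize $\Lambda$ have the same survival function $S^*$, and $S^*(t)>0$ for all $t$. Exactly one envelope $b^*$ minimizes $\Lambda$ when it is used by every agent.}
\end{equation}

\subsection{A stopping problem for one agent}

Let $b$ be an envelope whose survival function $F$ is everywhere positive, with $\int F^N<\infty$. Write $S=F^N$ and $v=v_F$. Suppose that one agent uses a rule $\sigma$ while all the others use $b$. By \eqref{eq:split}, the value of $N\Lambda$ is
\begin{equation}\label{eq:single}
\Upsilon_b(\sigma)=\E\int_0^\sigma F(t)^{N-1}\bigl(W_t^2+(N-1)\,v(t)-N\bigr)\,dt .
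\end{equation}
We minimize this over the rules with $\E\int_0^\sigma F^{N-1}dt<\infty$. This is an ordinary stopping problem for a scalar Brownian motion. Clearly $\tau_{b^*}$ minimizes $\Upsilon_{b^*}$. We now prove the converse: an envelope from which no single agent wants to deviate is optimal for the whole team.

Assume that $\tau_b$ minimizes $\Upsilon_b$. Comparison with $\sigma=0$ shows that $\cC_N(S)<\infty$. So $\int(1+t)S\,dt<\infty$ by \eqref{eq:second}.

Let $S_1$ be a survival function with bounded support. Put $S_\epsilon=(1-\epsilon)S+\epsilon S_1$ and $F_\epsilon=S_\epsilon^{1/N}$. Since $S_1/S$ is bounded, we can write $F_\epsilon=(1+\eta)F$, where $|\eta(t)|\le A\epsilon$ for some constant $A$ and all $t$. Put $d=v_{F_\epsilon}-v$. Then
\begin{align*}
\Lambda(S_\epsilon)-\Lambda(S)&=\int S\,\Bigl[\bigl((1+\eta)^N-1\bigr)(v-1)+(1+\eta)^Nd\Bigr]dt,\\
\Upsilon_b(\tau_{F_\epsilon})-\Upsilon_b(\tau_b)&=\int S\,\Bigl[N\eta\,(v-1)+(1+\eta)\,d\Bigr]dt .
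\end{align*}
These two quantities differ by at most a constant times
\[
\epsilon^2\int(1+t)\,S\,dt+\epsilon\int|d|\,S\,dt .
\]

For small $\epsilon$, the monotonicity in Lemma~\ref{lem:max} gives
\[
(1-A\epsilon)\,G_F\le G_{F_\epsilon}\le(1+A\epsilon)\,G_F .
\]
So $G_{F_\epsilon}/F_\epsilon\to G_F/F$ as $\epsilon\to0$. The bound \eqref{eq:peak} controls the tails in $x$, so $d(t)\to0$ for each $t$. It also gives $|d(t)|\le t$. By dominated convergence, the two quantities differ by $o(\epsilon)$.

The second quantity is non-negative by assumption. The first is at most $\epsilon(\Lambda(S_1)-\Lambda(S))$ by convexity. Hence $\Lambda(S_1)\ge\Lambda(S)$. Taking $S_1=S^*\mathbf 1_{[0,T)}$ and letting $T\to\infty$, we find that $S$ is a minimizer. Thus:
\begin{equation}\label{res:verify}
\result{Among envelopes $b$ with $F>0$ everywhere and $\int F^N<\infty$, the optimal envelope $b^*$ is the only one for which $\tau_b$ minimizes $\Upsilon_b$.}
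\end{equation}

\subsection{Comparisons}

On a regular graph $\kappa=\ln(1+N)/N$. Combining \eqref{eq:gain} with part (v) of Lemma~\ref{lem:Y}, we get
\begin{equation}\label{eq:regular}
\boxed{\ \rho=1-\bigl(4+o(1)\bigr)\Bigl(\frac{\ln N}{N}\Bigr)^2\qquad\text{as }N\to\infty .\ }
\end{equation}

For contrast, consider a central observer on the complete graph. There $B^\top LB=|X|^2/n$, where $X$ is a standard Brownian motion in dimension $n=N-1$. Stopping when $|X|=1$ gives $\E\tau=1/n$ and $C=1/(2n(n+2))$, by It\^o's formula for $|X|^2$ and $|X|^4$; compare~\cite{Hen}. This is a relative gain of $2/(N+1)$. So in a large complete network Delta triggering has a negative gain, the best decentralized policy gains about $4(\ln N/N)^2$, and a central observer can gain about $2/N$.

\section{Summary and extensions}\label{sec:summary}

Decentralized triggering beats periodic triggering on every connected graph, and time-varying envelopes are an optimal way to do it. The failure found in~\cite{MALA1,MALA2} is therefore due to the common constant threshold. On the other hand, no decentralized design can gain more than a constant times $\kappa^2$. In a large regular network a periodic timetable gives up very little, whereas in a network with a dominant hub it gives up a fixed fraction.

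We have characterized $b^*$, but we do not have a closed form for it. Uniqueness and the test \eqref{res:verify} are proved only for regular graphs, since our convexity argument uses equal degrees. Delays, lost calls, and resets that reach only the neighbours of the caller all break the reduction to a single cycle, and they would need other methods.

\appendix

\section{The extremal property of envelopes}

Let $\varphi_r$ be the normal density with mean zero and variance $r$. For $x,y>0$, put
\begin{gather*}
q_r(x,y)=\varphi_r(x-y)-\varphi_r(x+y)=\varphi_r(x-y)\bigl(1-e^{-2xy/r}\bigr),\\
Q_rg(x)=\int_0^\infty q_r(x,y)\,g(y)\,dy .
\end{gather*}
Direct integration gives $\Prb[|z+W_r|\le x]=\int_{|z|}^\infty q_r(x,y)\,dy$. So for $s<t$, a real number $a$, and an event $A$ determined by time $s$,
\begin{equation}\label{eq:dual}
\Prb\bigl[|W_t-a|\le x,\ A\bigr]=Q_{t-s}g(x),\quad\text{where }g(y)=\Prb\bigl[|W_s-a|\le y,\ A\bigr].
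\end{equation}

Let $\Gamma(t,x)\ge0$ be defined for $t,x>0$ and measurable in $x$. We call it a \emph{subsolution for $F$} if
\[
\Gamma(t,\cdot)\le F(t)\quad\text{and}\quad\Gamma(t,\cdot)\le Q_{t-s}\Gamma(s,\cdot)\qquad\text{whenever }0<s<t .
\]

\begin{lemma}\label{lem:max}
The function $G_F$ is the largest subsolution for $F$. Consequently $F\le\tilde F$ implies $G_F\le G_{\tilde F}$, and \eqref{eq:var} and \eqref{eq:peak} hold.
\end{lemma}

\begin{proof}
Let $\sigma$ be a local rule with survival function $F$. By \eqref{eq:dual} with $A=\{\sigma>s\}$, the function
\begin{equation}\label{eq:sub}
(t,x)\mapsto\Prb\bigl[|W_t-a|\le x,\ \sigma>t\bigr]
\end{equation}
is a subsolution for each fixed $a$. In particular, $G_F$ is one.

Let $\Gamma$ be any subsolution. By homogeneity we may assume that $F(0)=1$, so that $\tau_F=\tau_b$ for an envelope $b$. Fix $t>0$ and times $0=s_0<s_1<\dots<s_n=t$. Put $g_0=1$ and
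\[
A_k=\bigl\{|W_{s_j}|<b(s_j)\text{ for }1\le j\le k\bigr\},\qquad g_k(x)=\Prb\bigl[|W_{s_k}|\le x,\ A_k\bigr].
\]
Treating $x<b(s_k)$ and $x\ge b(s_k)$ separately, we get from \eqref{eq:dual} that
\[
g_k=\min\bigl\{Q_{s_k-s_{k-1}}g_{k-1},\ \Prb[A_k]\bigr\}.
\]
Now $\Prb[A_k]\ge F(s_k)$. Also $\Gamma(s_1,\cdot)\le\lim_{s\downarrow0}Q_{s_1-s}1=Q_{s_1}g_0$. By induction, $\Gamma(s_k,\cdot)\le g_k$ for $1\le k\le n$.

Let the set of times increase to a countable set $D\subset(0,t]$. Choose $D$ so that the points $(s,b(s))$ with $s\in D$ are dense in the finite part of the graph of $b$ over $(0,t]$. By continuity of the paths,
\[
\Gamma(t,x)\le\Prb\bigl[|W_t|\le x,\ \text{and }|W_s|\le b(s)\text{ for all }s\in(0,t]\bigr].
\]
For $0<\epsilon<t$, the variable $\sup_{\epsilon\le s\le t}(\pm W_s-b(s))$ is the sum of $\pm W_\epsilon$ and a variable independent of $W_\epsilon$. So it equals zero with probability zero. We can therefore replace $|W_s|\le b(s)$ by strict inequality in the last event. By lower semicontinuity of $b$ at $t$, that event then implies $\tau_b>t$. Hence $\Gamma\le G_F$.

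If $F\le\tilde F$, then $G_F$ is a subsolution for $\tilde F$, which gives the monotonicity. Since \eqref{eq:sub} is at most $G_F$, we have $\E[(W_t-a)^2\mid\sigma>t]\ge v_F(t)$ for every $a$. This is \eqref{eq:var}. Taking $a=0$ and $\sigma$ independent of $W$ gives \eqref{eq:peak}.
\end{proof}

\begin{lemma}\label{lem:lsc}
Suppose that for each $i$, $F_i^n\to F_i$ at the continuity points of $F_i$ in $(0,\infty)$. Then $\cC(F_1,\dots,F_N)\le\liminf_n\cC(F_1^n,\dots,F_N^n)$.
\end{lemma}

\begin{proof}
Drop the index $i$ for the moment. For $\epsilon>0$, we have $\limsup_nF^n(t+\epsilon)\le F(t)$. Together with the reverse Fatou lemma, this shows that $\limsup_nG_{F^n}(t+\epsilon,x)$ is a subsolution for $F$. By Lemma~\ref{lem:max},
\[
\limsup_nG_{F^n}(t,x)\le G_F(t-\epsilon,x)\qquad\text{for }t>\epsilon .
\]
If $F$ is continuous at $t$, the right side tends to $G_F(t,x)$ as $\epsilon\to0$. Now apply Fatou's lemma to the non-negative integrands in
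\[
\cC=\sum_iw_i\int_0^\infty\!\!\int_0^\infty2x\,\bigl(F_i(t)-G_{F_i}(t,x)\bigr)\prod_{j\ne i}F_j(t)\,dx\,dt .\qedhere
\]
\end{proof}

\section{Two ways of averaging survival functions}

We use the Pr\'ekopa--Leindler inequality in the following form~\cite{BL,Gar}. Let $h,f_1,\dots,f_n$ be non-negative integrable functions on the line. If $h(\frac1n\sum y_i)\ge\prod f_i(y_i)^{1/n}$ for all $y_1,\dots,y_n$, then $\int h\ge\prod(\int f_i)^{1/n}$.

\begin{lemma}\label{lem:pool}
Let $F=(F_1\cdots F_n)^{1/n}$. If $t>0$ and $F(t)>0$, then
\[
v_F(t)\le\frac1n\sum_iv_{F_i}(t).
\]
\end{lemma}

\begin{proof}
The kernel $q_r$ is jointly log-concave on $(0,\infty)^2$. This is clear for the factor $\varphi_r(x-y)$. For the other factor, note that $\ln(1-e^{-u})$ has derivative $u/(e^u-1)$ with respect to $\ln u$. So it is an increasing concave function of $\ln u$, and $\ln(2xy/r)$ is concave.

Define
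\[
\Gamma(t,x)=\sup\Bigl\{\prod_iG_{F_i}(t,x_i)^{1/n}\ :\ x_i>0,\ \frac1n\sum_ix_i=x\Bigr\}.
\]
This function is non-decreasing in $x$ and is at most $F(t)$. Let $s<t$, and let the $x_i$ have mean $x$. Apply the Pr\'ekopa--Leindler inequality to
\[
f_i(y)=q_{t-s}(x_i,y)\,G_{F_i}(s,y),\qquad h(y)=q_{t-s}(x,y)\,\Gamma(s,y),
\]
all extended by zero to $y\le0$. It gives
\[
Q_{t-s}\Gamma(s,\cdot)(x)\ \ge\ \prod_i\bigl(Q_{t-s}G_{F_i}(s,\cdot)(x_i)\bigr)^{1/n}\ \ge\ \prod_iG_{F_i}(t,x_i)^{1/n}.
\]
So $\Gamma$ is a subsolution for $F$, and $\Gamma\le G_F$.

For $0<u<1$, let $x_i(u)$ be the $u$-quantile of $|W_t|$ given $\tau_{F_i}>t$. Then $G_{F_i}(t,x_i(u))\ge uF_i(t)$, and hence $G_F(t,\frac1n\sum_ix_i(u))\ge uF(t)$. So the $u$-quantile of $|W_t|$ given $\tau_F>t$ is at most $\frac1n\sum_ix_i(u)$. Its square is at most $\frac1n\sum_ix_i(u)^2$. Integrating over $u$ finishes the proof.
\end{proof}

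\begin{lemma}\label{lem:convex}
The functional $\cC_N$ in \eqref{eq:CN} is convex. Suppose further that $S_0(0)=S_1(0)=1$, that $\int S_0=\int S_1<\infty$, and that
\[
\cC_N\bigl(\tfrac12S_0+\tfrac12S_1\bigr)=\tfrac12\,\cC_N(S_0)+\tfrac12\,\cC_N(S_1)<\infty .
\]
Then $S_0=S_1$.
\end{lemma}

\begin{proof}
Let $S=\alpha_0S_0+\alpha_1S_1$ be a convex combination. Write $F=S^{1/N}$, $F_j=S_j^{1/N}$ and $G_j=G_{F_j}$. Put
\[
\Gamma=\bigl(\alpha_0G_0^N+\alpha_1G_1^N\bigr)^{1/N}.
\]
Then $\Gamma\le F$. Minkowski's integral inequality gives $\Gamma(t,\cdot)\le Q_{t-s}\Gamma(s,\cdot)$. So $\Gamma\le G_F$ by Lemma~\ref{lem:max}. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\alpha_0F_0^{N-1}G_0+\alpha_1F_1^{N-1}G_1\ \le\ F^{N-1}\,\Gamma\ \le\ F^{N-1}G_F .
\end{equation}
In view of \eqref{eq:CN}, this proves convexity.

Under the further assumptions, \eqref{eq:holder} with $\alpha_0=\alpha_1=1/2$ is an equality for almost all $(t,x)$. Let $T=\sup\{t:S_0(t)S_1(t)>0\}$. Since $N\ge2$, equality in H\"older's inequality gives $G_0/F_0=G_1/F_1$ almost everywhere on $\{t<T\}$. So for almost every $t<T$, the law of $|W_t|$ given survival is the same under the two rules.

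Fix a compact interval $I\subset(0,T)$. Both envelopes are positive and lower semicontinuous on $I$, so both exceed some $\beta>0$ there. Take an even $C^2$ function $f\ge0$, supported in $[-\beta,\beta]$, with $f(0)>0$. Put
\[
a_j(t)=\E\bigl[f(W_t)\,\mathbf 1_{\{\tau_{F_j}>t\}}\bigr].
\]
This is positive on $I$ by \eqref{eq:peak}. When $\tau_{F_j}\in I$, the function $f$ vanishes at $W_{\tau_{F_j}}$. So It\^o's formula shows that $a_j$ is Lipschitz on $I$, and that almost everywhere
\[
\frac{a_j'(t)}{a_j(t)}=\frac{\E[f''(W_t)\mid\tau_{F_j}>t]}{2\,\E[f(W_t)\mid\tau_{F_j}>t]} .
\]
For almost every $t$, the right side does not depend on $j$. Hence $a_0/a_1$ is constant on $I$. It also equals $F_0/F_1$ almost everywhere.

By right continuity, $F_0/F_1$ is constant on $[0,T)$, and its value at zero is one. If $T<\infty$, then one of $S_0,S_1$ vanishes after $T$. The other must vanish too, because the integrals are equal.
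\end{proof}

\section{Statistics of the variable $Y$}

\begin{lemma}\label{lem:Y}
The following hold with absolute constants.
\begin{enumerate}
\item[(i)] $\E|Y-1|^6=O(\kappa^6)$.
\item[(ii)] $\E[((Y-1-s\kappa)^+)^2]=O(2^{-s/2}\kappa^2)$ for $s\ge0$.
\item[(iii)] $\Var Y\ge c\,\kappa^2$ for some $c>0$.
\item[(iv)] $\E Y^{-2}=O(1)$ if $w_1\le1/5$.
\item[(v)] On regular graphs, $\Var Y\sim4(\ln N/N)^2$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h(z)=-\ln p(z)$ and $H(r)=\sum_ih(z_i(r))$. Then $\Prb[M\le r]=e^{-H(r)}$, so $\xi=H(M)$ is a standard exponential variable.

Integration by parts gives $1-\psi(z)=2z\varphi_1(z)/p(z)$. Mills' inequalities say that $z\varphi_1(z)/\Prb[Z>z]$ lies between $z^2$ and $z^2+1$. Hence
\begin{equation}\label{eq:mills}
1-\psi(z)=\bigl(e^{h(z)}-1\bigr)\bigl(z^2+\vartheta(z)\bigr),\qquad0\le\vartheta\le1 .
\end{equation}
It follows that $1-\psi\le2h\,(\chi+2)$. For $h\le1$ this comes from \eqref{eq:mills}, and for $h>1$ it is trivial. Now
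\begin{equation}\label{eq:Yminus}
Y-1=M-\sum_iw_i\bigl(1-\psi(z_i(M))\bigr),
\end{equation}
and therefore
\[
-2\,\xi\,(M+2w_1)\le Y-1\le M .
\]

Since $\chi(z)\le z^2$ and $\Prb[Z^2>u]\le e^{-u/2}$, for $s\ge4$ we have
\[
\Prb[M>s\kappa]\le\sum_{k\ge1}(1+k)^{-s/2}\le4\cdot2^{-s/2}.
\]
The outer bound is trivial for $0\le s<4$. Also $w_1\le\kappa/\ln2$. Part (i) follows by the Cauchy--Schwarz inequality, and part (ii) by integrating the tail bound.

For (iii), define $r_1>r_2$ by $H(r_j)=j$. By \eqref{eq:psi}, $y'(r)=1-rH'(r)$. So $y(r_1)-y(r_2)\ge r_2$, and
\[
\Var Y\ge\Prb[\xi\le1]\;\Prb[\xi\ge2]\;r_2^2 .
\]
Let $k$ attain the maximum that defines $\kappa$. Then $M\ge\frac12w_k\max_{i\le k}Z_i^2$, so for $a>0$,
\[
\Prb[M\le a\kappa]\le p\Bigl(\sqrt{2a\ln(1+k)}\Bigr)^k .
\]
For $a=1/2$, the right side tends to zero as $k\to\infty$. By decreasing $a$ to cover the finitely many remaining values of $k$, we make it at most $e^{-2}$ for all $k$. Then $r_2\ge a\kappa$, which proves (iii).

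For (iv), concavity gives $\ln(1+2uw)\ge5w\ln(1+2u/5)$ when $u\ge0$ and $0\le w\le1/5$. By \eqref{eq:Y} and Jensen's inequality,
\begin{align*}
\E Y^{-2}\le\E\Bigl(\sum_iw_iZ_i^2\Bigr)^{-2}&=\int_0^\infty u\prod_i(1+2uw_i)^{-1/2}\,du\\
&\le\int_0^\infty u\,(1+2u/5)^{-5/2}\,du<\infty .
\end{align*}

For (v), let $\zeta=\max_i|Z_i|$. On a regular graph, $z_i(M)=\zeta$ and $h(\zeta)=\xi/N$. By \eqref{eq:mills} and \eqref{eq:Yminus},
\[
N(Y-1)=\chi(\zeta)-N\bigl(e^{\xi/N}-1\bigr)\bigl(\zeta^2+\vartheta(\zeta)\bigr).
\]
Since $\zeta^2/(2\ln N)\to1$ in probability, $N(Y-1)/(2\ln N)$ converges in law to $1-\xi$. By (i), its second moment converges as well. The limit is $\E(1-\xi)^2=1$.
\end{proof}

\end{document}
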